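\documentclass{article}
\usepackage{latexsym,a4wide,amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\proof}{{\sl Proof.}\hspace{5pt}}
\newcommand{\qed}{\hfill $\Box$ \bigskip}
\newcommand{\codim}{\mathrm{codim\,}}
\newcommand{\supp}{\mathrm{supp\,}}
\newcommand{\crit}{\mathrm{crit}}

\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\title{Infinite Morse indices and a cone condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $f$ be a smooth Morse function on a separable Hilbert manifold, having
only critical points of infinite index and co-index. Abbondandolo and Majer
proved that any integers attached to the critical points are the relative
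indices of a Morse-Smale gradient flow of $f$, for a metric equivalent to a
given one and with finitely many prescribed connections. We give a short proof
of their theorem. It rests on an open differential inequality for the vector
field, which can be solved at one point at a time, and it needs neither an
open embedding of the manifold nor an integrable subbundle.
\end{abstract}

\section*{Introduction}

Let $M$ be an infinite dimensional Hilbert manifold\footnote{Always
paracompact, separable, and modeled on a separable real Hilbert space. Such a
manifold is metrizable and second countable, and it has smooth partitions of
unity. Vector fields and Riemannian structures are smooth, and partitions of
unity are smooth and locally finite.} and let $f$ be a smooth Morse function
on it, with critical set $\crit(f)$. Once a Riemannian structure is chosen,
each critical point $x$ has an unstable manifold $W^u(x)$ and a stable
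manifold $W^s(x)$ for the negative gradient flow. If the Morse indices $i(x)$
are finite, a non-empty transverse intersection $W^u(x)\cap W^s(y)$ has
dimension $i(x)-i(y)$, whatever the Riemannian structure.

If indices and co-indices are infinite, a similar formula may hold with
relative indices, which are defined by means of some additional structure.
This happens in Floer's theory \cite{flo89} and in the Morse complexes of
\cite{am05,as22,acs26}. Abbondandolo and Majer \cite{am04} showed that the
pair $(M,f)$ alone puts no constraint on these integers. This note contains a
simpler proof of their result, which reads as follows.

\medskip

\noindent{\sc Theorem.}
{\em Assume that every critical point of $f$ has infinite Morse index and
co-index. Let $a:\crit(f)\rightarrow\Z$ be any function and $g_0$ any
Riemannian structure on $M$. Let $(x_i,y_i)$, $1\leq i\leq n$, $n\geq 0$, be
pairs of critical points with $a(x_i)>a(y_i)$, and assume that there are smooth
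curves $u_i:[0,1]\rightarrow M$ from $x_i$ to $y_i$ with $Df(u_i)[u_i']<0$ on
$]0,1[$. Then $M$ has a Riemannian structure $g$ such that, for the negative
$g$-gradient flow of $f$:
\begin{enumerate}
\item for all $x,y\in\crit(f)$, $W^u(x)$ and $W^s(y)$ meet transversally, and
their intersection is either empty or a submanifold of dimension $a(x)-a(y)$;
\item $W^u(x_i)\cap W^s(y_i)\neq\emptyset$ for $i=1,\dots,n$;
\item $g$ is equivalent to $g_0$, that is
$\kappa^{-1}g_0\leq g\leq\kappa g_0$ for some $\kappa>0$.
\end{enumerate}}

\medskip

The proof in \cite{am04}, the only one known to us, builds a vector field whose
linearized flow preserves a subbundle of $TM$ up to compact perturbations. To
find local solutions of this condition it needs an integrable subbundle. It
therefore embeds $M$ as an open subset of a Hilbert space by the theorem of
Eells and Elworthy \cite{ee70}, and corrects the embedding near each critical
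point by suitable diffeomorphisms. It then applies a Fredholm theorem from
\cite{am05} and two transversality results, which are quoted without proof.

Our idea is to replace that condition by an inequality. We trivialize $TM$, fix
an indefinite quadratic form $Q$ on the fiber, and ask that the Lie derivative
$L_XQ$ be positive on a subspace of finite codimension. This is an open
condition on the $1$-jet of $X$, so a local solution is obtained by prescribing
the differential of $X$ at a single point. The embedding, its corrections and
the theory of compact perturbations of subspaces all disappear. The Fredholm
property follows from the Cauchy-Schwarz inequality, and generic transversality
from one explicit family of perturbations, given by power series in $\tanh f$.
We use only classical results, stated where they are needed: Kuiper's theorem,
the Morse lemma, the stable manifold theorem, the stability of the index, and
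the Sard-Smale theorem.

We keep from \cite{am04} the general plan: to turn the curves $u_i$ into
transverse orbits, to patch local vector fields at the price of errors of
finite rank, and to recover the metric from the vector field. Quadratic forms
which increase along a linearized flow are a standard tool in hyperbolic
dynamics, see Lewowicz \cite{lew80} and Wojtkowski \cite{woj01}. Patching local
models adapted to a trivialization is reminiscent of the construction of
Fredholm maps in \cite{et70}. The genericity argument follows the usual
Sard-Smale scheme, which is carried out for infinite indices in \cite{as22}.

\section{Flows which essentially increase a quadratic form}

Let $H=\ell^2(\Z)$, and let $H_m$ be the subspace of the sequences which vanish
at all places $k>m$. Let $J_m$ be the operator equal to $I$ on $H_m$ and to $-I$
on $H_m^{\perp}$, and set
\[
J=J_0,\qquad Q(\xi)=\langle J\xi,\xi\rangle .
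\]
Throughout this section the tangent spaces of $(M,g_0)$ are identified with $H$
by a smooth isometric trivialization such that
\begin{equation}
\label{frame}
\mbox{the negative eigenspace of the Hessian of $f$ at $x$ is $H_{a(x)}$, for
every $x\in\crit(f)$.}
\end{equation}
Lemma \ref{triv} will provide one. Thus $Q$ is a field of quadratic forms on
$M$, and each $w\in H$ is a vector field, which we call constant. We write
$\nabla f$ for the $g_0$-gradient.

A bounded quadratic form $q$ on a Hilbert space is {\em essentially positive}
if $q(\xi)\geq\delta|\xi|^2$ on some closed subspace of finite codimension, for
some $\delta>0$. Such forms make up an open convex cone. If $X$ is a vector
field with local flow $\phi_t$, the Lie derivative of $Q$ at $p$ is the form
\[
L_XQ(p)[\xi]=\frac{d}{dt}\Big|_{t=0}Q(D\phi_t(p)\xi).
\]
It is linear in $X$, and it depends continuously on $p$ and on the $1$-jet of
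$X$ at $p$. At a zero of a vector field $Y$ we have $D\phi_t(p)=e^{tDY(p)}$,
hence
\begin{equation}
\label{zero}
Y(p)=0\quad\Longrightarrow\quad L_YQ(p)[\xi]=2\langle JDY(p)\xi,\xi\rangle .
\end{equation}
We call $X$ {\em admissible at $p$} if:
\begin{description}
\item[(A1)] either $p$ is critical and $X=-\nabla f$ near $p$, or
$|X(p)+\nabla f(p)|<\frac14|\nabla f(p)|$;
\item[(A2)] $L_XQ(p)$ is essentially positive.
\end{description}
The set of points at which $X$ is admissible is open. We call $X$
{\em admissible} if this set is its whole domain.

\begin{lem}
\label{basic}
\begin{enumerate}
\item The field $-\nabla f$ is admissible at every critical point.
\item If $X$ is admissible at a regular point $p$ of $f$, $Y(p)=0$, and $DY(p)$
has finite rank, then $X+Y$ is admissible at $p$.
\item If $\{h_j\}$ is a partition of unity and each $X_j$ is admissible on a
neighborhood of $\supp h_j$, then $\sum_j h_jX_j$ is admissible.
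\end{enumerate}
\end{lem}

\proof
(i) Let $A$ be the Hessian at the critical point $x$. By (\ref{frame}),
$-J_{a(x)}A=|A|$. On the subspace of finite codimension where $J=J_{a(x)}$,
formula (\ref{zero}) gives
\[
L_{-\nabla f}Q(x)[\xi]=-2\langle A\xi,J\xi\rangle=2\langle|A|\xi,\xi\rangle ,
\]
and $|A|$ is positive and invertible.

(ii) By (\ref{zero}), $L_YQ(p)$ vanishes on $\ker DY(p)$, which has finite
codimension.

(iii) Condition (A1) is convex, and at a critical point (A2) follows from it by
(i). At a regular point $p$, the field $\sum_j h_j(p)X_j$ is admissible by
convexity. It differs from $\sum_j h_jX_j$ by a field which vanishes at $p$ and
has there the finite rank differential $\sum_j Dh_j(p)[\cdot]X_j(p)$. So (ii)
applies.
\qed

Let $X$ be admissible on $M$. By (A1), its rest points are the critical points
of $f$, and $Df[X]<0$ elsewhere. The stable manifold theorem (see \cite{shu87}
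and \cite[Appendix C]{am05}) then says the following. The sets $W^u(x)$ and
$W^s(x)$ are smooth submanifolds, tangent at $x$ to the negative and to the
positive eigenspace of the Hessian. Every neighborhood of $x$ contains open
discs $D^u(x)\subset W^u(x)$ and $D^s(x)\subset W^s(x)$ around $x$ which depend
only on $X$ in that neighborhood. An orbit in $W^u(x)$ lies in $D^u(x)$ for all
large negative times, and one in $W^s(x)$ lies in $D^s(x)$ for all large
positive times.

Consider pairs $(U,S)$ of closed subspaces of $H$ with $U\cap S$ finite
dimensional and $U+S$ closed. The {\em index}
$\dim U\cap S-\codim(U+S)\in\Z\cup\{-\infty\}$ of such a pair does not change
when $U$ or $S$ is slightly moved, distances being measured by the operator
norm on orthogonal projections \cite[IV, \S 4]{kat80}. The pair is
{\em Fredholm} if its index is finite.

\begin{prop}
\label{fred}
Let $X$ be admissible on $M$. At every $p\in W^u(x)\cap W^s(y)$, the tangent
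spaces of $W^u(x)$ and $W^s(y)$ form a Fredholm pair of index $a(x)-a(y)$.
\end{prop}

\proof
Let $U_t,S_t\subset H$ be the tangent spaces of $W^u(x)$ and $W^s(y)$ at
$\gamma(t)=\phi_t(p)$. They depend continuously on $t$, and by (\ref{frame})
they have the limits $U_{-\infty}=H_{a(x)}$ and
$S_{+\infty}=H_{a(y)}^{\perp}$. For real $s<t$, the isomorphism
$\Phi=D\phi_{t-s}(\gamma(s))$ maps $U_s$ onto $U_t$ and $S_s$ onto $S_t$, and
\[
Q(\Phi\xi)-Q(\xi)=\int_0^{t-s}L_XQ(\gamma(s+r))[D\phi_r(\gamma(s))\xi]\,dr .
\]
The integrand is a norm-continuous family of essentially positive forms. By the
compactness of $[0,t-s]$, they are all non-negative on one closed subspace of
finite codimension, and there $Q(\Phi\xi)\geq Q(\xi)$. Hence the essential
positivity of $Q$ passes from $U_s$ to $U_t$, and that of $-Q$ passes from
$S_t$ to $S_s$. Now $Q$ is essentially positive on $U_{-\infty}$, so also on
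$U_s$ for $s$ near $-\infty$, and therefore on every $U_s$. In the same way
$-Q$ is essentially positive on every $S_t$.

Fix $s\in[-\infty,0]$ and $t\in[0,+\infty]$. For some $\delta>0$ and for
$\xi,\eta$ in suitable closed subspaces of finite codimension of $U_s,S_t$,
\[
\delta(|\xi|^2+|\eta|^2)\leq Q(\xi)-Q(\eta)
=\langle J(\xi-\eta),\xi+\eta\rangle\leq|\xi-\eta|\,(|\xi|+|\eta|).
\]
So the operator $(\xi,\eta)\mapsto\xi-\eta$ on $U_s\times S_t$ is bounded below
on a closed subspace of finite codimension. Thus $U_s\cap S_t$ is finite
dimensional and $U_s+S_t$ is closed. Moving first $s$ and then $t$, we see that
$(U_0,S_0)$ has the same index as $(H_{a(x)},H_{a(y)}^{\perp})$, namely
$a(x)-a(y)$.
\qed

\section{Two preliminary lemmata}

The set $\crit(f)$ is closed and discrete, hence countable. We fix pairwise
disjoint open neighborhoods $O_x$ of its points. Kuiper's theorem \cite{kui65}
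states that $GL(H)$ and the orthogonal group $O(H)$ are contractible in the norm
topology. In particular $O(H)$ is connected and $TM$ is trivial. Smoothing a
trivialization by a partition of unity and taking its polar decomposition, one
makes it smooth and isometric.

\begin{lem}
\label{triv}
For every Riemannian structure on $M$, there is a smooth isometric
trivialization of $TM$ satisfying (\ref{frame}).
\end{lem}

\proof
Start from any smooth isometric trivialization. The negative eigenspace at $x$
has infinite dimension and codimension, as does $H_{a(x)}$. So there is a
smooth path $R_x:[0,1]\rightarrow O(H)$ from $I$ to an operator which maps the
first space onto the second. Take a partition of unity subordinate to the
covering formed by the sets $O_x$ and by $M\setminus\crit(f)$. The function
$h_x$ attached to $O_x$ equals $1$ at $x$, and it suffices to compose the
trivialization with $R_x(h_x(p))$ at each $p\in O_x$.
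\qed

The next lemma, a variant of \cite[Lemma 3.1]{am04}, is needed only for
assertion (ii) of the theorem.

\begin{lem}
\label{curves}
There is a Riemannian structure equivalent to $g_0$ whose negative gradient
flow has distinct orbits $v_1,\dots,v_n$ with
$v_i\subset W^u(x_i)\cap W^s(y_i)$.
\end{lem}

\proof
Choose $2n$ distinct non-constant orbits $\alpha_i\subset W^u(x_i)$,
$\omega_i\subset W^s(y_i)$ of the negative $g_0$-gradient flow. Parametrize
these orbits and the open arcs $u_i$ by the value $s$ of $f$. By the Morse
lemma \cite{pal63}, there are coordinates centered at $x=x_i$ in which
$f=f(x)+|\xi^+|^2-|\xi^-|^2$. For small $r$, the map
$\xi\mapsto(f(\xi),\xi^+,\xi^-/|\xi^-|)$ is a diffeomorphism
\[
\{|\xi^+|<r,\ f(x)-r^2<f<f(x)\}\;\longrightarrow\;]f(x)-r^2,f(x)[\;\times N,
\]
where $N$ is the product of a ball and of an infinite dimensional sphere. For
$s$ close to $f(x)$, the curves $u_i$ and $\alpha_i$ are graphs of paths in
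$N$. Since $N$ is connected, we can pass smoothly from the first path to the
second as $s$ increases. Doing the same at $y_i$, we get a smooth curve $v_i$,
with $f(v_i(s))=s$, which coincides with $\alpha_i$ or $\omega_i$ outside a
compact middle arc.

The ends of these curves lie on distinct orbits. By general position we can
make the whole curves pairwise disjoint, moving one middle arc at a
time.\footnote{Replace $v_i(s)$ by $\exp_{v_i(s)}(\beta(s)e(s))$, where
$\beta\geq0$ is smooth, compactly supported and positive on the middle arc, and
$e$ is a small parallel field along $v_i$. The fields $e$ for which a point
with $\beta(s)>0$ lands on another curve form a $\sigma$-compact set, which has
empty interior.} The motion is $C^1$-small, so $Df[v_i']$ still does not
vanish. Let $K$ be a compact union of middle arcs outside of which the curves
follow $g_0$-orbits.

Each point of $K$ has a chart in which $f$ is the first coordinate and
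$\bigcup_i v_i$ lies on the first axis. Cover $K$ by finitely many such charts,
so small that their flat metrics are equivalent to $g_0$. Patch these metrics
with $g_0|_{M\setminus K}$ by a partition of unity. Each of the patched metrics
makes $v_i'$ orthogonal to $\ker Df$, hence so does the resulting one. Therefore
the curves $v_i$ are, up to parametrization, orbits of its negative gradient
flow.
\qed

\section{Proof of the theorem}

By Lemma \ref{curves}, we may assume that the negative $g_0$-gradient flow has
distinct orbits $v_i$ going from $x_i$ to $y_i$. Let $\Gamma$ be the union of
their closures, a compact set. We trivialize $TM$ as in Lemma \ref{triv}. In
three steps we shall construct an admissible vector field with the required
intersections, and then we shall write it as a negative gradient.

The first step is where the openness of (A2) is exploited.

\begin{lem}
\label{step1}
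There is an admissible vector field $X$ on $M$ such that $X=-\nabla f$ on
$\Gamma$.
\end{lem}

\proof
By Lemma \ref{basic} (iii), it is enough to find such a field near each point
$p$. If $p$ is critical we take $-\nabla f$. If $p$ is regular, choose a chart
centered at $p$, whose differential at $p$ is the identity of $H$, and in which
$\Gamma$ is contained in a line $\ell$ through the origin. (If $p\notin\Gamma$,
let the chart miss $\Gamma$ and take any line.) Let $P$ be the orthogonal
projection onto $\ell^{\perp}$, and set in this chart
\[
X_p(u)=-\nabla f(u)+\lambda JPu .
\]
Then $X_p=-\nabla f$ on $\Gamma$ and at $p$. By (\ref{zero}),
\[
L_{X_p}Q(p)[\xi]=L_{-\nabla f}Q(p)[\xi]+2\lambda|P\xi|^2 .
\]
For large $\lambda$ this form is essentially positive. So $X_p$ is admissible
at $p$, and hence near $p$.
\qed

The second step makes the prescribed connections stable under perturbations.

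\begin{lem}
\label{step2}
The field $X$ in Lemma \ref{step1} can be chosen so that $W^u(x_i)$ and
$W^s(y_i)$ meet transversally along $v_i$, for every $i$.
\end{lem}

\proof
Around a point of $v_i$ take a flow box, with coordinates $(t,z)$,
$|t|<\epsilon$, $z$ in a ball of a Hilbert space, in which
$X=\partial/\partial t$ and $\Gamma$ is the axis $z=0$. Along the axis the
tangent spaces of $W^u(x_i)$ and $W^s(y_i)$ have the form $\R\times U$ and
$\R\times S$. By Proposition \ref{fred}, $(U,S)$ is a Fredholm pair of index
$a(x_i)-a(y_i)-1\geq0$. So there is an operator $R$ of finite rank which maps
$U\cap S$ onto $(U+S)^{\perp}$ and vanishes on $(U\cap S)^{\perp}$. Then
$R^2=0$ and $e^R=I+R$. The space $e^RU+S$ contains $Rz=e^Rz-z$ for every
$z\in U\cap S$, hence the range $(U+S)^{\perp}$ of $R$. It then contains
$z=e^Rz-Rz$ for every $z\in U$, so it is the whole space.

Let $\beta$ be a smooth function with compact support in
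$]-\epsilon,\epsilon[$ and integral $1$, and set $Y(t,z)=(0,\beta(t)Rz)$. By
Lemma \ref{basic} (ii), $X+Y$ is admissible on a neighborhood of the axis. Let
$h:M\rightarrow[0,1]$ be smooth, supported in this neighborhood, and equal to
$1$ near $\supp\beta\times\{0\}$. By Lemma \ref{basic} (iii), $X+hY$ is
admissible on $M$. It agrees with $X$ on $\Gamma$, near the critical points,
and near the other orbits $v_j$. The $z$-component of its linearized equation
along the axis is $\zeta'=\beta(t)R\zeta$. Hence, at the exit of the box, the
new tangent spaces are $\R\times e^RU$ and $\R\times S$, which are transverse.
We repeat this for each $i$.
\qed

The third step yields transversality everywhere.

\begin{lem}
\label{step3}
There is an admissible vector field on $M$ for which all the intersections
$W^u(x)\cap W^s(y)$ are transverse, and $W^u(x_i)\cap W^s(y_i)\neq\emptyset$
for every $i$.
\end{lem}

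\proof
Let $X$ be given by Lemma \ref{step2}. By openness, each regular point $p$ has
an open neighborhood $N_p$ free of critical points and a number $\epsilon_p>0$
such that $X+w$ is admissible on $N_p$ for all constant fields $w$ with
$|w|\leq2\epsilon_p$. Take a partition of unity subordinate to the covering
formed by the sets $O_x$ and $N_p$, and set $\rho=\sum_p\epsilon_ph_p$, where
$h_p$ is the function attached to $N_p$. Then $\rho$ vanishes near $\crit(f)$,
it is positive outside $\bigcup_xO_x$, and $X+w$ is admissible at $u$ whenever
$|w|\leq2\rho(u)$.

Let $F=\frac12\tanh f$, and let $C$ be the open unit ball of the separable
Hilbert space $\ell^2(\N,H)$. For $c=(c_m)\in C$ set
\[
X_c(u)=X(u)+\rho(u)\sum_{m\geq0}F(u)^mc_m .
\]
This is smooth in $(c,u)$, and $X_c=X$ near $\crit(f)$. At a regular point $u$,
the vector $w=X_c(u)-X(u)$ has norm at most $2\rho(u)$. The field $X_c-(X+w)$
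vanishes at $u$, and its differential vanishes on
$\ker D\rho(u)\cap\ker Df(u)$. By Lemma \ref{basic} (ii), $X_c$ is admissible.
Denote its local flow by $\phi^c_t$.

Choose the discs $D^u(x)$, $D^s(x)$ inside $O_x$ and inside the interior of
$\{\rho=0\}$, so that they do not depend on $c$. For critical points $x\neq y$
and $k\in\N$, consider the smooth map
\[
\Psi(c,p)=\phi^c_k(p),
\]
defined on an open subset of $C\times D^u(x)$. We claim that $\Psi$ is
transverse to $D^s(y)$. Let $q=\Psi(c,p)\in D^s(y)$. By Proposition \ref{fred},
the operator
\begin{equation}
\label{op}
T_pD^u(x)\longrightarrow H/T_qD^s(y)
\end{equation}
induced by $D_p\Psi$ is Fredholm. Its range being closed and of finite
codimension, it is enough to show that $D_c\Psi$ has dense range in $H$. Let
$\eta$ be orthogonal to the range of $D_c\Psi$, and set $\gamma(t)=\phi^c_t(p)$,
$\Phi_t=D\phi^c_{k-t}(\gamma(t))$. Differentiating $\Psi$ with respect to $c_m$
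by the variation of constants formula, we find
\[
\int_0^kF(\gamma(t))^m\,\rho(\gamma(t))\,\Phi_t^*\eta\;dt=0
\qquad\mbox{for all }m\geq0 .
\]
The function $F\circ\gamma$ is strictly decreasing, so the polynomials in
$F\circ\gamma$ are dense in $C^0([0,k])$. Hence
$\rho(\gamma(t))\Phi_t^*\eta=0$ for all $t$. Since $\gamma$ goes from $O_x$ to
$O_y$, at some time it is outside all the disjoint open sets $O_z$,
$z\in\crit(f)$. At that time $\rho(\gamma(t))>0$, so $\eta=0$. This proves the
claim.

Thus $\Psi^{-1}(D^s(y))$ is a submanifold. Its projection to $C$ is a Fredholm
map, because (\ref{op}) is Fredholm, and $c$ is a regular value of the
projection exactly when $\Psi(c,\cdot)$ is transverse to $D^s(y)$. By the
Sard-Smale theorem \cite{sma65}, a smooth Fredholm map between second countable
Hilbert manifolds has a residual set of regular values. There are countably
many triples $(x,y,k)$, so a dense set of parameters $c$ is regular for all of
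them. Every orbit from $x$ to $y$ goes from $D^u(x)$ to $D^s(y)$ in some
integer time. Hence, for such $c$, all the intersections $W^u(x)\cap W^s(y)$
with $x\neq y$ are transverse. The intersection $W^u(x)\cap W^s(x)=\{x\}$ is
always transverse.

Finally, by Lemma \ref{step2}, for $(x,y)=(x_i,y_i)$ and large $k$ the map
$\Psi(0,\cdot)$ meets $D^s(y_i)$ transversally at a point of $v_i$. By the
implicit function theorem, these $n$ intersections persist for $c$ near $0$.
So $X_c$ has the required properties for a suitable small $c$.
\qed

Let now $X$ be the vector field of Lemma \ref{step3}. By Proposition
\ref{fred}, each of its non-empty intersections $W^u(x)\cap W^s(y)$ is a
submanifold of dimension $a(x)-a(y)$. It remains to find $g$. At the regular
points of $f$ set $\nu=\nabla f/|\nabla f|$ and $b=(X+\nabla f)/|\nabla f|$,
and define a self-adjoint operator $G$ by
\[
G\xi=\langle\nu,\xi\rangle\,b+\langle b,\xi\rangle\,\nu
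-\langle b,\nu\rangle\langle\nu,\xi\rangle\,\nu .
\]
Then $G\nu=b$. By (A1), $\|G\|\leq3|b|\leq 3/4$, and $G$ vanishes near the
critical points, so it extends smoothly to $M$. The Riemannian structure
\[
g(\xi,\eta)=\langle(I-G)^{-1}\xi,\eta\rangle
\]
satisfies $\frac14g_0\leq g\leq4g_0$, and the $g$-gradient of $f$ is
$(I-G)\nabla f=\nabla f-(X+\nabla f)=-X$. The theorem is proved.
\qed

\begin{thebibliography}{99}

\bibitem{am04}
A.~Abbondandolo and P.~Majer, \emph{When the Morse index is infinite},
Int. Math. Res. Not. (2004), 3839--3854; arXiv:math/0403552.

\bibitem{am05}
A.~Abbondandolo and P.~Majer, \emph{A Morse complex for infinite dimensional
manifolds -- Part I}, Adv. Math. \textbf{197} (2005), 321--410;
arXiv:math/0309020.

\bibitem{acs26}
L.~Asselle, S.~Cingolani, and M.~Starostka, \emph{Morse homology for strongly
indefinite functionals on Banach spaces}, arXiv:2602.20863.

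\bibitem{as22}
L.~Asselle and M.~Starostka, \emph{Morse homology for the Hamiltonian action in
cotangent bundles}, arXiv:2202.02324.

\bibitem{ee70}
J.~Eells and K.~D. Elworthy, \emph{Open embeddings of certain Banach
manifolds}, Ann. of Math. \textbf{91} (1970), 465--485.

\bibitem{et70}
K.~D. Elworthy and A.~J. Tromba, \emph{Differential structures and Fredholm
maps on Banach manifolds}, Proc. Sympos. Pure Math. \textbf{15} (1970), 45--94.

\bibitem{flo89}
A.~Floer, \emph{Symplectic fixed points and holomorphic spheres},
Comm. Math. Phys. \textbf{120} (1989), 575--611.

\bibitem{kat80}
T.~Kato, \emph{Perturbation theory for linear operators}, Springer, 1980.

\bibitem{kui65}
N.~H. Kuiper, \emph{The homotopy type of the unitary group of Hilbert space},
Topology \textbf{3} (1965), 19--30.

\bibitem{lew80}
J.~Lewowicz, \emph{Lyapunov functions and topological stability},
J. Differential Equations \textbf{38} (1980), 192--209.

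\bibitem{pal63}
R.~S. Palais, \emph{Morse theory on Hilbert manifolds},
Topology \textbf{2} (1963), 299--340.

\bibitem{shu87}
M.~Shub, \emph{Global stability of dynamical systems}, Springer, 1987.

\bibitem{sma65}
S.~Smale, \emph{An infinite dimensional version of Sard's theorem},
Amer. J. Math. \textbf{87} (1965), 861--866.

\bibitem{woj01}
M.~P. Wojtkowski, \emph{Monotonicity, $J$-algebra of Potapov and Lyapunov
exponents}, Proc. Sympos. Pure Math. \textbf{69} (2001), 499--521.

\end{thebibliography}

\end{document}
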